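# Inductive and symmetric cocategory are different

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganea's inductive cocategory and Hopkins' symmetric cocategory are two duals of Lusternik–Schnirelmann category. The first is never larger than the second. We show that they are not equal: there is a simply connected rational space of finite type whose inductive cocategory is at most 6 and whose symmetric cocategory is infinite. The proof applies Goodwillie's construction $T_n$ to spaces over an Eilenberg–Mac Lane space. The example is not a retract of any value of a reduced polynomial functor, or of any space modelled by a nilpotent differential graded Lie algebra.

## Introduction

The Lusternik–Schnirelmann category of a space can be defined by attaching cones one at a time, or by a homotopy colimit over a cube. The two definitions agree. Both can be dualized, but the proof that they agree cannot, and so there are two notions of cocategory. We recall them, normalized so that a point has cocategory zero.

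Ganea's [9] is inductive. One has $\operatorname{cocat}X\le n$ if $X$ is a retract of the homotopy fiber of a map $E\to B$ with $\operatorname{cocat}E\le n-1$. Hopkins' [14] is symmetric. One has $\operatorname{symcocat}X\le n$ if $X$ is a retract, by the natural map, of
$$T_nX=\operatorname*{holim}_{\emptyset\ne U\subset\{1,\dots,n+1\}}X*U .$$

Hopkins showed that $\operatorname{cocat}X\le\operatorname{symcocat}X$. For a connected space, either number is at most 1 exactly when the space is a retract of a loop space. The question whether they are always equal goes back to [14], and as far as we know it has remained open. For the related invariants and the known comparisons, see [5], [6], [15] and [17].

The answer is no, and neither number determines a bound for the difference. We construct a simply connected rational space $X_\infty$ of finite type with
$$\operatorname{cocat}X_\infty\le 6,\qquad \operatorname{symcocat}X_\infty=\infty .$$
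It is built from a point by six principal fibrations whose fibers are products of Eilenberg–Mac Lane spaces.

The connection with calculus is that $T_nX$ is the first step in Goodwillie's construction [11] of the $n$th Taylor polynomial of the identity functor. This was observed by Eldred [6]. The delooping theorem of [11] shows that every value of a reduced $n$-excisive functor is built by $n$ principal fibrations with infinite loop spaces as fibers. That fact underlies the work of Biedermann and Dwyer [2], Chorny and Scherer [4], and Costoya, Scherer and Viruel [5] on homotopy nilpotence. Our example shows that there is no converse, even up to retracts and even if the degree of the functor is allowed to be arbitrarily large.

There is a similar consequence in rational homotopy theory. Félix and Halperin [7] characterized category by a retraction from a nilpotent quotient of the Sullivan model. The dual condition on the Quillen model defines Sbaï's rational cocategory [20]. That invariant is infinite on $X_\infty$, so the Félix–Halperin theorem does not dualize to Ganea's cocategory.

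Here is the idea of the proof. Suppose that the reduced homology of a space $W$ is killed by a prime $p$. Pretend that this forces the homotopy groups of every wedge of suspensions of $W$ to be killed by $p$. The space $T_nW$ is assembled in $n$ layers from loop spaces of such wedges, so its homotopy groups would be killed by $p^n$. A map from $W$ to a space of symmetric cocategory $n$ could then hit no element of larger order. But there is no evident reason for such a bound when the target is a short tower of principal fibrations.

The pretence is false for ordinary spaces, and for rational spaces there are no primes to use. The remedy is the one that [11] provides: expand at a space other than a point. We work with spaces over $K=K(\mathbb Q^2,2)$. A cohomology class $s$ of $K$ takes the place of $p$, and the exponent $s^n$ becomes a theorem. A retraction from $T_nX$ yields one from the fiberwise $T_nX$, so an obstruction found over $K$ is an obstruction for the space $X$ itself.

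To get elements of large order we use a connection that is divisible by $s$ and whose curvature is divisible by $s^3$. Its Chern–Simons form of degree $2j+1$ is divisible by $s^{2j+1}$, while the differential of that form is divisible by $s^{3j+3}$. The discrepancy $s^{j+2}$ grows with $j$, but the number of fibrations needed to produce the connection does not.

Two of these ingredients are old. Bounding homotopy groups of a suspension by the order of its identity map is an idea of Barratt [1]. Using Chern–Simons forms [3] to make cocycles out of a connection that is flat modulo a nilpotent ideal is an idea of Quillen [19].

We do not determine the smallest value of $\operatorname{cocat}$ at which the two invariants can differ. It is between 2 and 6. About the cocategories of Hovey [15] and of Murillo and Viruel [17] we learn only that neither can agree with both of the invariants above.

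The paper is organized as follows:

Section 1 states the theorem and reduces it to two propositions.

Section 2 defines the module in which orders are measured.

Section 3 proves the exponent for $T_n$.

Section 4 constructs the six-stage spaces.

Section 5 constructs the spaces that test them.

Section 6 treats polynomial functors and nilpotent Lie algebras.

## 1. Two kinds of cocategory

Spaces are replaced by CW approximations when necessary, and retracts are understood up to homotopy. If $W$ is a space over $Y$ and $U$ is a finite set, the fiberwise join is
$$W*_YU=\operatorname{hocolim}(W\leftarrow W\times U\to Y\times U).$$
Following [11, Section 1], put
$$T_n^YW=\operatorname*{holim}_{\emptyset\ne U\subset\{1,\dots,n+1\}}W*_YU,$$
the homotopy limit being formed in spaces over $Y$. There is a natural map $t_n\colon W\to T_n^YW$. When $Y$ is a point we write $T_nW$. Collapsing $Y$ to a point gives a map $T_n^YW\to T_nW$ under $W$.

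**1.1 Definition.** We write $\operatorname{cocat}X\le0$ if $X$ is contractible. For $n>0$ we write $\operatorname{cocat}X\le n$ if $X$ is a retract of the homotopy fiber of a map $E\to B$ with $\operatorname{cocat}E\le n-1$. The number $\operatorname{symcocat}X$ is the least $n$ such that $t_n\colon X\to T_nX$ has a left homotopy inverse, or $\infty$ if there is none.

Since $t_n$ is natural, passing to a retract does not increase $\operatorname{symcocat}$.

Call $X$ an *$m$-stage space* if there is a tower $X=X^m\to\dots\to X^0=*$ in which each $X^i$ is the homotopy fiber of a map from $X^{i-1}$ to a product of rational Eilenberg–Mac Lane spaces. Such a space has $\operatorname{cocat}X\le m$.

**1.2 Theorem.**

1. *For every $j\ge1$ there is a simply connected rational 6-stage space $X_j$, with $\pi_*X_j$ finite-dimensional, such that $\operatorname{symcocat}X_j\ge j+2$.*
2. *There is a simply connected rational 6-stage space $X_\infty$ of finite type such that $\operatorname{symcocat}X_\infty=\infty$.*

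Fix
$$R=\mathbb Q[s,u],\qquad |s|=|u|=2,$$
with zero differential. Let $K=K(\mathbb Q^2,2)$ be its Sullivan realization. Let $\mathcal T_K$ be the category of spaces over $K$ equipped with a section. The *fiber* of an object means the homotopy fiber of its map to $K$. An object is *admissible* if its fiber is simply connected and has finite-dimensional rational vector spaces as homotopy groups.

In Section 2 we attach to each object $Y$ a differential graded $R$-module $J(Y)$, which is its complex of cochains relative to $K$. We also attach a graded $R$-module $\pi(Y)$, which is a covariant homotopy functor of $Y$. Say that $Y$ is *killed by $s$* if $J(Y)$ is quasi-isomorphic to a semifree $R$-module on which multiplication by $s$ is null-homotopic.

The theorem rests on the next two statements.

**1.3 Proposition.** *Let $W$ be admissible and killed by $s$, with $(n+2)$-connected fiber. Then $T_n^KW$ has 2-connected fiber, and $s^n\pi(T_n^KW)=0$.*

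**1.4 Proposition.** *For every $j\ge1$ there is a map $f\colon W_j\to X_j$ of admissible objects with the following properties.*

1. *$X_j$ is the realization of a Sullivan algebra $B_j=R\otimes\Lambda(V^1\oplus\dots\oplus V^6)$, and its section corresponds to setting all the $V^i$ to zero. The $V^i$ are finite-dimensional and lie in degrees $\ge4j+2$. We have $dV^1=0$ and $dV^i\subset R\otimes\Lambda(V^1\oplus\dots\oplus V^{i-1})$.*
2. *$W_j$ is killed by $s$ and has $(j+3)$-connected fiber.*
3. *The image of $f_*\colon\pi(W_j)\to\pi(X_j)$ is not annihilated by $s^{j+1}$.*

**Proof of 1.2, assuming 1.3 and 1.4.** Suppose that we adjoin to a Sullivan algebra some generators whose differentials lie in that algebra. On realizations this amounts to taking the homotopy fiber of a map to a product of Eilenberg–Mac Lane spaces. Thus $X_j$ is a 6-stage space, the first stage being generated by $s$, $u$ and $V^1$.

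Suppose that $t_n\colon X_j\to T_nX_j$ has a left inverse for some $n\le j+1$. Write $W=W_j$ and $T=T_n^KW$. The composite
$$g\colon T\to T_nW\to T_nX_j\to X_j$$
satisfies $gt_n\simeq f$. We will improve $g$ to a map in $\mathcal T_K$.

We may assume that $(T,W)$ is a relative CW complex and that $X_j\to K$ is a fibration. By homotopy extension we may assume that $g|_W=f$. Then $g$ preserves the sections, since the section of $T$ lies in $W$.

There are now two maps from $T$ to $K$, namely the structural map and the composite $T\to X_j\to K$. They agree on $W$. Both $W$ and $T$ have 2-connected fiber, so the pair $(T,W)$ is 2-connected and $H^2(T,W;\mathbb Q^2)=0$. The two maps are therefore homotopic relative to $W$. Lifting this homotopy to $X_j$, relative to $W$, makes $g$ a map over $K$.

It follows that $f_*$ factors through $\pi(T)$, which by 1.3 is annihilated by $s^n$. This contradicts 1.4(3), and part (1) is proved.

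For part (2), let $B_\infty$ be the tensor product over $R$ of all the $B_j$, and let $X_\infty$ be its realization. The bound on degrees in 1.4(1) shows that $B_\infty$ has finite type. It again has six stages. The augmentations of the other factors make $B_j$ a retract of $B_\infty$. So $X_j$ is a retract of $X_\infty$, and $\operatorname{symcocat}X_\infty\ge j+2$ for every $j$. ∎

## 2. The homotopy module

By an *algebra* we mean a commutative differential graded $R$-algebra, graded cohomologically by the integers, with an augmentation to $R$. We write $A=R\oplus J_A$, where $J_A$ is the augmentation ideal. Algebras form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections [13].

A *Sullivan algebra* is one of the form $B=R\otimes\Lambda V$, augmented by $V\mapsto0$, where $V$ has a well-ordered basis and the differential of each basis element involves only $R$ and earlier basis elements. Such algebras are cofibrant, and every algebra is the target of a surjective quasi-isomorphism from one. The indecomposables
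$$Q(B)=J_B/J_B^2\cong R\otimes V$$
form a semifree $R$-module. For any algebra $A$, choose a Sullivan model $B\to A$ and define
$$\pi(A)=H\big(\operatorname{Hom}_R(Q(B),R)\big).$$
This is the André–Quillen cohomology of $A$ over $R$ with coefficients in $R$.

The functor $Q$ is left adjoint to the square-zero extension functor, which preserves surjections and quasi-isomorphisms. Hence $\pi$ is a contravariant functor on the homotopy category of algebras, and it takes homotopy pushouts to Mayer–Vietoris sequences of $R$-modules.

**2.1 Lemma.** *Let $M$ be a semifree $R$-module on which multiplication by $s$ is null-homotopic. Give $A=R\oplus M$ the product with $M^2=0$. Then $s\,\pi(A)=0$.*

**Proof.** In characteristic zero the bar–cobar resolution identifies the derived indecomposables of $A$, up to a shift, with the Harrison complex [16, Chapters 11 and 13]. This is the quotient of the bar complex
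$$\bigoplus_{m\ge1}(M[1])^{\otimes_Rm}$$
by the shuffle products. Since $M^2=0$, the differential preserves $m$. The $m$th summand of the Harrison complex is cut out of $(M[1])^{\otimes_Rm}$ by an idempotent of $\mathbb Q[\Sigma_m]$, so it is a retract of that complex. Multiplication by $s$ is null-homotopic on the tensor power, by a homotopy acting on the first factor. It is therefore null-homotopic on the whole Harrison complex and on its dual. ∎

The next lemma is our source of elements of $\pi(A)$. It is the algebraic form of the attaching map of a cell.

**2.2 Lemma.** *Let $A'\to A$ be a surjection of algebras whose kernel is the free $R$-module on one cocycle $e$, with $eJ_{A'}=0$. Then there is a class $\gamma\in\pi(A)$ with the following property.*

*Let $\Phi\colon B\to A$ be a map from a Sullivan algebra. Let $\Phi'\colon B\to A'$ be any lift of $\Phi$ as a map of augmented graded $R$-algebras. Define $\lambda$ by*
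$$(d\Phi'-\Phi'd)(x)=\lambda(x)\,e .$$
*Then $\lambda$ is a cocycle in $\operatorname{Hom}_R(Q(B),R)$, and it represents $\Phi^*\gamma$.*

**Proof.** Lifts exist because $B$ is free as a graded algebra. The map $D=d\Phi'-\Phi'd$ is an $R$-linear derivation with values in $Re$. It vanishes on $J_B^2$ because $eJ_{A'}=0$. Moreover $Dd=-dD=0$. So $\lambda$ is a cocycle.

The difference of two lifts is an $R$-linear map $\eta\colon J_B\to Re$ that vanishes on $J_B^2$. It changes $D$ by $-\eta d$, which is a coboundary. Thus the class of $\lambda$ depends only on $\Phi$, and it is natural in $B$.

Define $\gamma$ by taking $\Phi$ to be a surjective Sullivan model of $A$. Every other $\Phi$ factors through this one. ∎

We now pass to spaces. Let $A_{PL}$ be the functor of polynomial forms. For $Y\in\mathcal T_K$, let $J(Y)$ be the kernel of the map $A_{PL}(Y)\to A_{PL}(K)$ induced by the section. The ring $R$ acts on it through the quasi-isomorphism $R\to A_{PL}(K)$. Put
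$$A(Y)=R\oplus J(Y),\qquad \pi(Y)=\pi(A(Y)).$$
The map $A(Y)\to A_{PL}(Y)$ is a quasi-isomorphism. We use three standard facts, from Sections 13, 15 and 17 of [8] respectively.

**(a)** The functor $A$ takes homotopy pushouts to homotopy pullbacks.

**(b)** It takes a homotopy pullback square of admissible objects to a homotopy pushout square. This is the Eilenberg–Moore theorem.

**(c)** Let $B=R\otimes\Lambda V$ be a Sullivan algebra with $V$ of finite type and in degrees $\ge2$. Its realization $\langle B\rangle$ is admissible, with fiber the realization of $\mathbb Q\otimes_RB$. The natural map $B\to A(\langle B\rangle)$ is a quasi-isomorphism.

The category $\mathcal T_K$ is pointed, with zero object $K$, and $\pi(K)=0$. Write $\Omega_K$ and $\Sigma_K$ for its loop and suspension functors. From (b) we get:

**2.3 Lemma.** *On admissible objects, $\pi$ takes homotopy fiber sequences in $\mathcal T_K$ to long exact sequences of $R$-modules, and finite products to direct sums. If $Y$ and $\Omega_KY$ are both admissible, then $\pi(\Omega_KY)$ is a shift of $\pi(Y)$.* ∎

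## 3. An exponent for $T_n$

**Proof of 1.3.** We first examine the vertices of the cube.

**3.1 Claim.** *If $U$ is nonempty, then $s\,\pi(W*_KU)=0$.*

**Proof.** Let $U$ have $m+1$ elements. The object $W*_KU$ is the homotopy colimit of $m+1$ maps from $W$ to the zero object. It is therefore $\Sigma_KW'$, where $W'$ is the fiberwise wedge of $m$ copies of $W$.

By (a), $J(W')\simeq J(W)^m$, and $A(\Sigma_KW')$ is the homotopy pullback of $R\to A(W')\leftarrow R$. The augmentation ideal of this pullback is
$$J(W')\otimes\big((t-t^2)\mathbb Q[t]\oplus\mathbb Q[t]\,dt\big).$$
It contains $J(W')\,dt$ as a quasi-isomorphic subalgebra with zero product.

Let $M\to J(W)$ be a quasi-isomorphism from a semifree module on which $s$ is null-homotopic. Then $A(W*_KU)$ is equivalent to the square-zero algebra $R\oplus M^m[-1]$, and 2.1 applies. ∎

For $1\le k\le n+1$, let $T^{(k)}$ be the homotopy limit in $\mathcal T_K$ of the objects $W*_KU$ with $1\le|U|\le k$. Then $T^{(1)}\simeq K$ and $T^{(n+1)}=T_n^KW$.

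The nerve of the poset of nonempty subsets of $U$ is a simplex of dimension $|U|-1$, and the proper subsets form its boundary. So for $k\ge2$ there is a homotopy fiber sequence in $\mathcal T_K$
$$\prod_{|U|=k}\Omega_K^{k-1}(W*_KU)\longrightarrow T^{(k)}\longrightarrow T^{(k-1)} .$$

The fiber of $W*_KU$ is a finite wedge of suspensions of the fiber of $W$. It is therefore rational, of finite type, and $(n+3)$-connected. We loop it at most $n$ times. By induction on $k$, all the objects in the sequence are admissible and have 2-connected fiber.

By 3.1 and 2.3, $s$ annihilates $\pi$ of the left-hand term. Exactness and induction give $s^{k-1}\pi(T^{(k)})=0$. Now take $k=n+1$. ∎

## 4. The six-stage spaces

We recall the transgression formula [3], with the signs that we need.

**4.1 Lemma.** *Let $\Omega$ be a square matrix of elements of degree 1 in a commutative differential graded $\mathbb Q$-algebra. Put $\Theta_t=t\,d\Omega-t^2\Omega^2$. Then*
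$$d\Big((j+1)\int_0^1\operatorname{tr}(\Omega\,\Theta_t^j)\,dt\Big)=\operatorname{tr}\Theta_1^{j+1}.$$

**Proof.** We have $d\Theta_t=t(\Omega\Theta_t-\Theta_t\Omega)$, and hence $d(\Theta_t^j)=t(\Omega\Theta_t^j-\Theta_t^j\Omega)$. Since $\operatorname{tr}(\Omega\Theta_t^j\Omega)=-\operatorname{tr}(\Omega^2\Theta_t^j)$, it follows that
$$d\operatorname{tr}(\Omega\Theta_t^j)=\operatorname{tr}\big((d\Omega-2t\Omega^2)\Theta_t^j\big)=\frac1{j+1}\,\frac{\partial}{\partial t}\operatorname{tr}\Theta_t^{j+1}.$$
Integrate from 0 to 1. ∎

Fix $j\ge1$, and put
$$N=j+1,\qquad b=2j+2,\qquad w=u^b\in R .$$
The only purpose of $w$ is to make all degrees large. On a first reading one may set it equal to 1.

Let $E$ be the free graded commutative $R$-algebra on the entries of four $N\times N$ matrices $\phi,\alpha,\psi,\beta$. Their degrees and differentials are as follows.

| matrix | degree | differential |
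|---|---|---|
| $\phi$ | $2b-2$ | $0$ |
| $\alpha$ | $2b-1$ | $s\phi$ |
| $\psi$ | $4b-4$ | $\alpha\phi-\phi\alpha$ |
| $\beta$ | $4b-3$ | $\alpha^2-w\phi+s\psi$ |

We have $d^2=0$, because $d(\alpha\phi)=s\phi^2=d(\phi\alpha)$ and $d(\alpha^2)=s(\phi\alpha-\alpha\phi)$. Define three more matrices:
$$\mu=w\alpha+s\beta,\qquad \nu=\alpha^2+s\psi,\qquad \theta=w^2\psi-w(\alpha\beta+\beta\alpha)-s\beta^2 .$$
Direct expansion gives
$$d\mu=s\nu,\qquad w^2\nu-\mu^2=s\theta. \tag{4.2}$$
Finally, define two elements of $E$:
$$\kappa=(j+1)\int_0^1\operatorname{tr}\big(\mu\,(tw^2\nu-t^2\mu^2)^j\big)\,dt,\qquad \chi=\operatorname{tr}\theta^{j+1}.$$
Both lie in $J_E^2$, since $j\ge1$.

**4.3 Lemma.** *We have $d(w^2\kappa)=s^{j+2}\chi$ and $d\chi=0$.*

**Proof.** Since $E$ is a free $R$-module, we may invert $w$ and cancel powers of $s$. The matrix $\Omega=sw^{-2}\mu$ has degree 1. By (4.2),
$$\Theta_t=s^2w^{-4}(tw^2\nu-t^2\mu^2),\qquad \Theta_1=s^3w^{-4}\theta .$$
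So 4.1 says that
$$d\big(s^{2j+1}w^{-4j-2}\kappa\big)=s^{3j+3}w^{-4j-4}\chi .$$
This is the first equation. Applying $d$ to it gives the second. ∎

We can therefore adjoin two more generators, setting
$$B_j=E\otimes\Lambda(y,z),\qquad dy=\chi,\qquad dz=w^2\kappa-s^{j+2}y .$$
Their degrees are $|y|=(j+1)(8b-4)-1$ and $|z|=(j+1)(8b-2)$. Let $X_j=\langle B_j\rangle$.

Take $V^1,\dots,V^6$ to be spanned by the entries of $\phi$, $\alpha$, $\psi$, $\beta$, and by $y$ and $z$, in that order. The lowest degree is $2b-2=4j+2$. This proves 1.4(1).

**4.4 Lemma.** *Let $z^*\colon Q(B_j)\to R$ take $z$ to 1 and the other generators to 0. Then $z^*$ is a cocycle, and its class in $\pi(X_j)$ has annihilator $(s^{j+2})$.*

**Proof.** Because $\kappa$ and $\chi$ lie in $J_E^2$, the complex $Q(B_j)$ is the direct sum of $Q(E)$ and the complex $Ry\oplus Rz$ with $dy=0$ and $dz=-s^{j+2}y$. The dual of the second summand has cohomology $R/(s^{j+2})$, generated by $z^*$. ∎

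**4.5 Remark.** If one thinks of $s$ as a prime $p$, then $E$ resembles the cochains of the congruence quotient $\Gamma(p)/\Gamma(p^3)$ in a general linear group. That is a nilpotent group of class two. The test space below comes from the analogue of $\Gamma(p)$ itself. The proof makes no use of this analogy.

## 5. The test spaces

We need a flat connection on an algebra that is killed by $s$. We get one by multiplying the differential of an acyclic algebra by $s$.

Let $(C,\delta)$ be the Chevalley–Eilenberg algebra of $\mathfrak{sl}_N(\mathbb Q)$. It contains a tautological $N\times N$ matrix $\omega$ of elements of degree 1, whose sign we choose so that
$$\delta\omega=\omega^2 .$$
The elements $\tau_i=\operatorname{tr}\omega^{2i+1}$, for $1\le i\le j$, are cocycles. It is classical that $H(C)$ is the exterior algebra on their classes [12].

Adjoin generators $\zeta_i$ of degree $2i$, for $1\le i<j$, with $\delta\zeta_i=\tau_i$. Call the result $C'$. The inclusion $\Lambda(\tau_1,\dots,\tau_j)\to C$ is a quasi-isomorphism, and it remains one after the $\zeta_i$ are adjoined to both sides. So $H(C')$ is the exterior algebra on $\tau_j$ alone.

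Put $k=2j+1$. Choose a complement to the cocycles in degree $k$ of $C'$. This complement, together with all of $C'$ in degrees greater than $k$, is an acyclic differential ideal. Let $I'$ be the part of positive degree in the quotient. We keep the name $\omega$ for the image of that matrix, and we write $\tau$ for the image of $\tau_j$.

Then $I'$ is a finite-dimensional nonunital algebra in degrees $1,\dots,k$. It satisfies
$$H(I')=\mathbb Q\tau,\qquad \tau I'=0 .$$
Consequently $I=I'/\mathbb Q\tau$ is acyclic.

Now regrade $I'$ and $I$, moving degree $i$ to degree $-i$. This preserves parities, and $\delta$ now has degree $-1$. Define algebras
$$A'=R\oplus(wR\otimes I'),\qquad A=R\oplus(wR\otimes I),\qquad d=s\delta .$$

The ideal $J_A$ is a finitely generated semifree $R$-module, lying in degrees $\ge2b-k=2j+3$. A contracting homotopy $h$ of $I$ satisfies $dh+hd=s$ on $J_A$.

Let $\tilde A\to A$ be a minimal Sullivan model relative to $R$ [8, Section 14]. Then $\mathbb Q\otimes_R\tilde A$ is the minimal model of $\mathbb Q\otimes_RA$. The latter is finite-dimensional and vanishes in degrees $1,\dots,2j+2$. So $W_j=\langle\tilde A\rangle$ is admissible, is killed by $s$, and has $(2j+2)$-connected fiber. Since $2j+2\ge j+3$, this proves 1.4(2).

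**Proof of 1.4(3).** Define a map of augmented graded $R$-algebras $\Phi'\colon B_j\to A'$ by
$$\phi\mapsto w\omega^2,\qquad \alpha\mapsto w\omega,\qquad \psi,\beta,y,z\mapsto0 .$$
It commutes with $d$ on $\phi$, $\alpha$, $\psi$ and $\beta$. The four equations to be checked are
$$d(w\omega^2)=0,\qquad d(w\omega)=s\,w\omega^2,\qquad w^2\omega^3-w^2\omega^3=0,\qquad w^2\omega^2-w\cdot w\omega^2=0 .$$
It commutes with $d$ on $y$ as well, since $\Phi'(\theta)=0$.

For $z$, note that $\Phi'(\mu)=w^2\omega$ and $\Phi'(\nu)=w^2\omega^2$. Hence
$$\Phi'(\kappa)=c\,w^{4j+2}\tau,\qquad c=(j+1)\int_0^1(t-t^2)^j\,dt\ne0 .$$
The kernel of $A'\to A$ is the free $R$-module on the cocycle $e=w\tau$, and $eJ_{A'}=0$. We have found that
$$(d\Phi'-\Phi'd)(z)=-c\,w^{4j+3}e,$$
and that $d\Phi'-\Phi'd$ vanishes on all the other generators.

In particular the composite $\Phi\colon B_j\to A$ commutes with $d$. Lift it up to homotopy to $\tilde A$, and let $f\colon W_j\to X_j$ be the realization of the lift. By (c), $f_*$ is identified with $\Phi^*$.

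Let $\gamma\in\pi(A)=\pi(W_j)$ be the class provided by 2.2. Then
$$f_*\gamma=-c\,u^{b(4j+3)}\,[z^*].$$
The ideal $(s^{j+2})$ does not contain $s^{j+1}u^{b(4j+3)}$. By 4.4, therefore, $s^{j+1}f_*\gamma\ne0$. ∎

This completes the proof of 1.2.

**5.1 Remark.** Consider the first stage in the tower for $X_\infty$ that has infinite symmetric cocategory. It is the homotopy fiber of a map from a space of finite symmetric cocategory to a product of Eilenberg–Mac Lane spaces. So Ganea's inequality for fibrations has no analogue for $\operatorname{symcocat}$, even for principal fibrations and even with a weaker bound.

## 6. Polynomial functors and nilpotent Lie algebras

A cube is *cartesian* if its initial space maps by an equivalence to the homotopy limit of the others. The following lemma is essentially in [14] and [6].

**6.1 Lemma.** *Let $\mathcal X$ be a cartesian $(n+1)$-cube of spaces in which each $\mathcal X(\{i\})$ is contractible. Then $\operatorname{symcocat}\mathcal X(\emptyset)\le n$. If the spaces are simply connected, it is enough for the cube to be cartesian in the homotopy theory of simply connected spaces.*

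**Proof.** Put $X=\mathcal X(\emptyset)$. The strongly cocartesian cube generated by the maps $X\to\mathcal X(\{i\})$ maps to $\mathcal X$, and it is equivalent to the cube $U\mapsto X*U$. Hence the map
$$X\to\operatorname*{holim}_{U\ne\emptyset}\mathcal X(U)$$
factors through $t_n\colon X\to T_nX$. This gives the first statement.

In the second case, the displayed map identifies $X$ with the universal cover of a component of the homotopy limit. The higher Blakers–Massey theorem [10, 2.3] shows that $t_n$ is $(n+2)$-connected, so $T_nX$ is simply connected. The map from $T_nX$ to the homotopy limit therefore lifts to $X$. ∎

**6.2 Corollary.** *Let $F$ be a homotopy functor from spaces, based or unbased, to spaces. Suppose that $F(*)$ is contractible and that $F$ is $n$-excisive for some $n$. Then $X_\infty$ is not a retract of any value of $F$. In particular, $X_\infty$ is not a retract of any stage of the Taylor tower of the identity functor at $X_\infty$.*

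**Proof.** For any $Y$, the cube $U\mapsto F(Y*U)$ satisfies the hypotheses of 6.1. So $\operatorname{symcocat}F(Y)\le n$. ∎

For the last statement we use Quillen's equivalence [18] between simply connected rational spaces and positively graded differential graded Lie algebras. Write $\Gamma_m$ for the $m$th term of the lower central series.

**6.3 Corollary.** *The space $X_\infty$ is not a retract of any space modelled by a nilpotent differential graded Lie algebra. In particular, if $L$ is a free Lie model of $X_\infty$, then $L\to L/\Gamma_{n+1}L$ has no left homotopy inverse for any $n$.*

**Proof.** Any map from $L$ to a Lie algebra of class $n$ factors through $L/\Gamma_{n+1}L$. It is therefore enough to show that the space modelled by this quotient has symmetric cocategory at most $n$.

Choose a free extension $L\to CL$ with $CL$ acyclic. For $U\subset\{1,\dots,n+1\}$, let $L_U$ be the coproduct under $L$ of copies of $CL$ indexed by $U$. The complexes $V_U=L_U/\Gamma_2L_U$ form a strongly cocartesian cube, and $V_{\{i\}}$ is acyclic.

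The complex $\Gamma_mL_U/\Gamma_{m+1}L_U$ is a natural retract of $V_U^{\otimes m}$. The $m$th tensor power is $m$-excisive [10, 3.4]. So for $m\le n$ these complexes form a cartesian cube, and they are acyclic when $U$ has one element.

It follows that $U\mapsto L_U/\Gamma_{n+1}L_U$ is a cartesian cube of Lie algebras that is acyclic at the one-element sets. The second statement of 6.1 applies to the corresponding cube of spaces. ∎
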